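\documentclass[amsmath,amssymb,onecolumn]{revtex4}

\begin{document}

\title{Nonsaturating OMAR in disordered chains from the complete system of kinetic equations for quantum spin correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bipolaron mechanism of organic magnetoresistance (OMAR) is studied in a disordered chain at large Hubbard energy and in linear response. Spin and charge correlations of every order and range are retained, and spins are treated quantum mechanically. It is proved that when the hyperfine interaction is the only source of spin relaxation, the resistivity does not saturate. It grows at least as $H^2$ at every filling, hopping rate and strength of energy disorder. If the hyperfine fields are renewed at any nonzero rate, a matching upper bound holds and the exponent is exactly two. An intrinsic spin relaxation time $\tau_s$ stops the growth at a level proportional to $\tau_s$. The cause of the effect is a nonlocal spin correlation that is conserved in a strong field and is pinned by disorder.
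\end{abstract}

\maketitle

\section{Introduction}

In a hopping conductor the electrons occupy localized states and move between them with the help of phonons. This motion is usually described by a resistor network \cite{MA}, in which different sites are statistically independent. Organic semiconductors require more than that. Their resistance responds to magnetic fields of a few millitesla at room temperature \cite{Mermer}. In the bipolaron mechanism \cite{Bobbert} this organic magnetoresistance (OMAR) appears because two electrons can share a site only in the singlet state. The current therefore creates spin correlations, and the field controls how fast the hyperfine interaction destroys them.

Correlations were first added to the resistor network for neighboring pairs of sites \cite{SKD}, and then systematically through correlation kinetic equations (CKE) \cite{SB}. Shumilin \cite{Sh} derived CKE for quantum spins, which is the starting point of this work. To solve the equations he discarded correlations above a certain order and distance. The magnetoresistance obtained in this way is of order $10\%$. Its lineshape depends on short-range transport and saturates in a strong field, as do the empirical laws $H^2/(H^2+H_0^2)$ and $H^2/(|H|+H_0)^2$.

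Chains are known to give a larger effect. Kersten, Meskers and Bobbert \cite{Kersten} calculated a magnetoresistance of almost two orders of magnitude for a model of a doped polymer, and found that it survives at vanishing electric field. A very large magnetoresistance was later measured in molecular wires \cite{Mahato}. To my knowledge, it has not been established what limits the linear-response effect in a long chain, or how it depends on a strong field.

The present study answers these questions for the model of Ref.~\cite{Sh} on a disordered chain, with no cutoff of CKE. Let $h$ be the typical hyperfine field and $\rho$ the dimensionless resistivity. Without intrinsic spin relaxation it is shown that
\[
\rho(H)\ge c\,(1+H^2/h^2),\qquad c>0 ,
\]
so the conductivity vanishes in the limit of infinite field. If the hyperfine fields change in time, however slowly, then also $\rho(H)\le CH^2/h^2$ in strong fields. For strictly static fields the upper bound obtained here is weaker and needs a finite spin relaxation time. It still shows that the ratio $\rho(H)/\rho(0)$ can be arbitrarily large.

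Several tools come from other areas. Conserved irreducible strings are known in constrained lattice models \cite{BD,CN,Bala}, and their effect on transport in homogeneous chains is described in Ref.~\cite{FWK}. The two inequalities for conductivity are versions of the Dirichlet and Thomson principles for nonreversible dynamics \cite{GL}. The idea of aligning two random sequences by their block sums is taken from trace reconstruction \cite{PZ,HPPZ}. The new steps are the identification of the string in the bipolaron model, the proof that disorder pins it, and the resulting bounds for the quantum problem.

The model is specified in Sec.~\ref{s:mod}. In Sec.~\ref{s:CKE} the complete CKE are written in a form that gives bounds on conductivity. The conserved correlation is introduced in Sec.~\ref{s:str}. The magnetoresistance is obtained in Sec.~\ref{s:MR}. Sections~\ref{s:dis} and \ref{s:conc} contain the discussion and conclusions. The proof of pinning is given in Appendix~\ref{A}, and the averages over hyperfine fields in Appendix~\ref{B}.

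\section{Model}
\label{s:mod}

Consider a ring of $N$ sites. An $A$-type site holds no electron ($n_i=0$) or one ($n_i=1$). A $B$-type site holds one electron ($n_i=0$) or a singlet pair ($n_i=1$). Each site thus has one spinless state $|0\rangle$ and two spin states.

The types and energies $\varepsilon_i$ are independent from site to site and identically distributed. Type $A$ has probability $p_A$, with $0<p_A<1$. All moments of $e^{\pm\varepsilon_i/T}$ are assumed finite. This covers the normal distribution used in Ref.~\cite{Sh}, and also the absence of energy disorder. The chemical potential $\mu$ is arbitrary.

Electrons hop between neighbors. The rate of the hop $j\to i$ is governed by
\begin{equation}
W_{ij}=W\exp[-\max(\varepsilon_i-\varepsilon_j,0)/T].
\end{equation}
The operator that moves an electron from $i$ to $i+1$ depends on the types of these sites:
\begin{equation}\label{K}
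K_i=\begin{cases}
\sum_s|0,s\rangle\langle s,0|, & AA,\\
\sum_s|s,0\rangle\langle 0,s|, & BB,\\
\sqrt2\,|0,0\rangle\langle S|, & AB,\\
\sqrt2\,|S\rangle\langle 0,0|, & BA.
\end{cases}
\end{equation}
Here $|S\rangle$ is the singlet. For occupation numbers $n$ with $n_i=1$ and $n_{i+1}=0$, let $n^i$ denote the result of this hop. In equilibrium every spin state with occupation numbers $n$ has the same probability $\pi(n)\propto\exp[\sum_i n_i(\mu-\varepsilon_i)/T]$. Detailed balance reads $W_{i+1,i}\,\pi(n)=W_{i,i+1}\,\pi(n^i)$.

Magnetic fields are measured in units of the Larmor frequency. The spin on site $i$ precesses in the field $\mathbf\Omega_i=H\mathbf z+\mathbf h_i$. The components of the hyperfine fields $\mathbf h_i$ are independent normal variables with zero mean and variance $h^2$. The average over them is written $\langle\dots\rangle_{\rm hf}$.

Two slow processes are also allowed. Each spin relaxes with an intrinsic time $\tau_s$, and each $\mathbf h_i$ is drawn anew at a rate $\nu$, which models nuclear dynamics. I assume $0\le\nu\le W$ and $0\le1/\tau_s\le W$. The model of Ref.~\cite{Sh} corresponds to $\nu=0$.

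Throughout the paper $c$, $C$ and $C_p$ are positive constants that can change from line to line. They depend only on the joint distribution of the type and of $(\varepsilon_i-\mu)/T$, and $C_p$ also on $p$. They do not depend on $H$, $h$, $W$, $\nu$, $\tau_s$ or $N$.

\section{Kinetic equations without cutoff}
\label{s:CKE}

An observable $O$ is a set of Hermitian spin operators $O(n)$, one for each $n$. It may depend on the hyperfine fields. Its equation of motion is
\begin{multline}\label{lind}
\frac{dO}{dt}=\sum_i\Big(W_{i+1,i}\mathcal D[K_i]+W_{i,i+1}\mathcal D[K_i^\dagger]\Big)O\\
-\sum_i\Big(\nu(1-\mathcal P^h_i)+\tau_s^{-1}(1-\mathcal P^s_i)\Big)O+\mathcal AO .
\end{multline}
Here $\mathcal D[K]O=K^\dagger OK-\frac12\{K^\dagger K,O\}$. The term $\mathcal AO=\frac{i}{2}[\sum_j\mathbf\Omega_j\cdot\mathbf s_j,O]$ describes precession, where $\mathbf s_j$ are the Pauli matrices of a singly occupied site. The projector $\mathcal P^h_i$ averages over $\mathbf h_i$. The projector $\mathcal P_i^s$ averages over the spin on site $i$, if there is one. At $\nu=0$, substituting products of occupation numbers and spin operators into Eq.~(\ref{lind}) gives the hierarchy of Ref.~\cite{Sh}.

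Introduce the real scalar product
\[
(O,O')=\Big\langle\sum_n\pi(n)\,{\rm tr}\,O(n)O'(n)\Big\rangle_{\rm hf}.
\]
The operator $\mathcal A$ is antisymmetric with respect to it. The remaining terms of Eq.~(\ref{lind}) can be expressed through a gradient $\nabla O$. Its hopping components are
\begin{equation}
(\nabla_iO)(n)=O(n^i)K_i-K_iO(n),\qquad n_i=1,\ n_{i+1}=0 .
\end{equation}
Its other components are $\sqrt\nu(1-\mathcal P^h_i)O$, $\tau_s^{-1/2}(1-\mathcal P^s_i)O$ and $\sqrt\lambda\,O$. The last one describes adiabatic switching of the electric field at a rate $\lambda\to+0$.

Any set $Y$ of components of this form will be called a flow. The hopping components contribute
\begin{equation}
\Big\langle\sum_{i,n}W_{i+1,i}\,\pi(n)\,{\rm Re\,tr}\,Y_i(n)^\dagger Y_i'(n)\Big\rangle_{\rm hf}
\end{equation}
to the scalar product $(Y,Y')$. The other components are multiplied as observables. Expanding $\|\nabla O\|^2$ and using detailed balance shows that the right-hand side of Eq.~(\ref{lind}) equals $(\lambda-\nabla^*\nabla+\mathcal A)O$, where $\nabla^*$ is the adjoint of $\nabla$.

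A weak electric field multiplies the ratio of forward and backward rates by $1+\mathcal E$. Here $\mathcal E$ is the work done in one hop divided by $T$. Let $\mathcal K$ be the flow with hopping components $K_i$ and all other components zero. To first order the field adds $\mathcal E(\mathcal K,\nabla O)$ to the time derivative of the mean value of $O$. The stationary density matrix is therefore $\pi(1+\mathcal E\varphi)$, where
\begin{equation}\label{stat}
\nabla^*F=\mathcal A\varphi,\qquad F=\mathcal K-\nabla\varphi .
\end{equation}
The solution exists and is unique because $\nabla^*\nabla\ge\lambda$. The particle current summed over the bonds is $\mathcal E(\mathcal K,F)$. Since $(\nabla\varphi,F)=(\varphi,\mathcal A\varphi)=0$, the conductivity is
\begin{equation}
\sigma_N=(\mathcal K,F)/N=\|F\|^2/N ,
\end{equation}
in units of $e^2/T$ times the lattice spacing.

Two inequalities follow without solving Eq.~(\ref{stat}). First, let $\mathcal Af=0$. Then $(\nabla f,F)=0$, so $\|F\|^2=(\mathcal K-\nabla f,F)$. The Cauchy inequality gives
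\begin{equation}\label{Dir}
N\sigma_N\le\|\mathcal K-\nabla f\|^2 .
\end{equation}
Second, let a flow $Y$ and an observable $G$ satisfy $\nabla^*Y=\mathcal AG$. Then $(\nabla\varphi,Y)=-(\mathcal A\varphi,G)=-(F,\nabla G)$. Hence $(\mathcal K,Y)=(F,Y-\nabla G)$ and
\begin{equation}\label{Tho}
N\sigma_N\ge\frac{(\mathcal K,Y)^2}{\|Y-\nabla G\|^2}.
\end{equation}

Below, $\sigma$ is $\sigma_N$ averaged over types and energies, in the limit $\lambda\to0$ followed by $N\to\infty$. The resistivity is $\rho=W/\sigma$. All bounds hold for both the upper and the lower limits, so the existence of the limits is not needed.

\section{The conserved spin correlation}
\label{s:str}

Quantize each spin along its own axis $\mathbf l_i=\mathbf\Omega_i/\Omega_i$. This basis is familiar from theories of slow hopping \cite{Bobbert,HF}, but here it involves no approximation. Assign to each site a letter $g_i$ in the free group with generators $a$ and $b$:
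\begin{equation}
\begin{array}{c|ccc}
 & \text{no spin} & \text{along }\mathbf l_i & \text{against }\mathbf l_i\\ \hline
A & 1 & a & b\\
B & 1 & b^{-1} & a^{-1}
\end{array}
\end{equation}
Call $a,b$ positive and $a^{-1},b^{-1}$ negative. The charge $Q$ of a word is the number of positive letters minus the number of negative ones. It is unchanged by cancellations. The charge $q_i=Q(g_i)$ of a site differs from $n_i$ by a constant.

Let $\theta$ be the angle between $\mathbf l_i$ and $\mathbf l_{i+1}$. According to Eq.~(\ref{K}), the transitions $\eta\to\eta'$ between basis states on this bond are of two kinds.
\begin{itemize}
\item A letter moves to the neighboring site unchanged, or a pair $g\,g^{-1}$ is created or removed. The product $g_ig_{i+1}$ is conserved, and $|\langle\eta'|K_i|\eta\rangle|^2=\cos^2(\theta/2)$.
\item A spin label is reversed during the hop, or a pair with equal labels is created or removed. The product changes, and $|\langle\eta'|K_i|\eta\rangle|^2=\sin^2(\theta/2)$.
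\end{itemize}
Precession conserves all letters. Thus hops and precession change the reduced product of the letters, the irreducible string, only through transitions of the second kind. Their mean weight is
\begin{equation}\label{kappa}
\kappa=\langle\sin^2(\theta/2)\rangle_{\rm hf}
=\tfrac12\big\langle|\mathbf l_i-\langle\mathbf l_i\rangle_{\rm hf}|^2\big\rangle_{\rm hf}
\le\frac{7h^2}{H^2+h^2}.
\end{equation}
The inequality follows from $\kappa\le1/2$ and from $|\mathbf l_i-\mathbf z|\le2|\mathbf h_i|/H$ for $H>0$, which gives $\kappa\le6h^2/H^2$.

Conservation of the string does not by itself forbid a current, since the string could slide along the chain. In a disordered chain, however, the string carries an imprint of the sites on which it lies. Positive letters are more frequent where $A$-type sites are more frequent. This imprint allows one to recognize which part of the string belongs near a given bond.

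To state this precisely, let $\mathbb E$ denote the joint average over disorder and equilibrium letters, and let $\|\cdot\|_p$ be the corresponding $L^p$ norm. Under this average different sites are independent and identically distributed, and they do not depend on the hyperfine fields. Let $w_L$ be the reduced form of $g_{-L+1}\cdots g_L$. Appendix~\ref{A} constructs a marker $M_L$, which is an initial segment of $w_L$. It is selected using only $w_L$ and the types of the sites in this window. The charge between the bond $(0,1)$ and the marker is
\begin{equation}\label{fL}
f^{(L)}=Q(M_L)-\sum_{x=-L+1}^0q_x,\qquad f^{(0)}=0 .
\end{equation}
The pinning property proved there is that, for every $p$,
\begin{equation}\label{pin}
\|f^{(L')}-f^{(L)}\|_2\le C_p(1+L)^{-p}\qquad\text{for all }L'\ge L\ge0 .
\end{equation}

\section{Magnetoresistance of the chain}
\label{s:MR}

\subsection{Lower bound on resistivity}
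\label{s:low}

Take $N>2L+2$, and let $f_x^{(L)}$ be the function (\ref{fL}) shifted by $x$ sites. Regard $f=\sum_xf_x^{(L)}$ as an operator diagonal in the local basis. Then $\mathcal Af=0$, and Eq.~(\ref{Dir}) applies at any hopping rate. Before averaging, the bond $(i,i+1)$ contributes
\begin{equation}\label{bond}
\sum_{\eta,\eta'}W_{i+1,i}\,\pi(\eta)\,|\langle\eta'|K_i|\eta\rangle|^2\,(1-\Delta f)^2,
\qquad \Delta f=f(\eta')-f(\eta),
\end{equation}
to its right-hand side. Averaging over hyperfine fields replaces the squared matrix element with $1-\kappa$ or $\kappa$.

Each state is the beginning or the end of at most four transitions on this bond. Together with detailed balance and $W_{ij}\le W$, this gives for any function $\psi\ge0$
\begin{equation}\label{marg}
\text{disorder average of }\sum_{\eta\to\eta'}W_{i+1,i}\,\pi(\eta)\,[\psi(\eta)+\psi(\eta')]\le CW\,\mathbb E\psi .
\end{equation}

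Consider first a transition that conserves $g_ig_{i+1}$. For $|x-i|<L$ both sites lie in the window of $f_x^{(L)}$, so the word and the marker do not change. The sum in Eq.~(\ref{fL}) changes only for $x=i$, where it decreases by one. For $|x-i|>L$ the window is not touched. Hence
\[
1-\Delta f=-\Delta f^{(L)}_{i+L}-\Delta f^{(L)}_{i-L}.
\]
The functions $f^{(L-1)}_{i\pm L}$ do not depend on these two sites and can be subtracted. By Eqs.~(\ref{pin}) and (\ref{marg}), such transitions contribute at most $C_pWL^{-p}$.

Now consider an arbitrary change of the letters on this bond. For $1\le d=|x-i|\le L$ it leaves $f_x^{(d-1)}$ unchanged, so
\[
|\Delta f_x^{(L)}|\le|f_x^{(L)}-f_x^{(d-1)}|(\eta)+|f_x^{(L)}-f_x^{(d-1)}|(\eta').
\]
For $x=i$ the same holds with $f^{(0)}=0$. By Eq.~(\ref{pin}), the norms of these differences have a sum over $x$ that is bounded uniformly in $L$. The triangle inequality and Eq.~(\ref{marg}) show that transitions of the second kind contribute at most $CW\kappa$.

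It remains to estimate the slow processes. When site $i$ carries a spin, $f=f'+f''\,\mathbf l_i\cdot\mathbf s_i$, where $f'$ and $f''$ involve neither this spin nor $\mathbf h_i$. The quantity $2f''$ is the change of $f$ when the label on site $i$ is reversed. The preceding argument therefore gives $\|f''\|_2\le C$. Spin relaxation contributes at most $C/\tau_s$ per site. Since $(1-\mathcal P_i^h)f=f''(\mathbf l_i-\langle\mathbf l_i\rangle_{\rm hf})\cdot\mathbf s_i$, nuclear dynamics contributes at most $C\nu\kappa$. The term $\lambda\|f\|^2$ vanishes as $\lambda\to0$.

Altogether, the averaged conductivity of the ring obeys
\begin{equation}\label{finite}
\sigma_N\le C\big[(W+\nu)\kappa+1/\tau_s\big]+C_pWL^{-p}.
\end{equation}
Letting $N$ and then $L$ tend to infinity and using Eq.~(\ref{kappa}), one obtains
\begin{equation}\label{R1}
\boxed{\ \rho(H)\ge c\left[\frac{h^2}{H^2+h^2}+\frac1{W\tau_s}\right]^{-1}.\ }
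\end{equation}

\subsection{Upper bound on resistivity}
\label{s:up}

To apply Eq.~(\ref{Tho}), I first construct a flow of occupation numbers that has no divergence. The spin correlations it generates are then removed on the bonds where they appear.

Let $\Pi(n)$ be the equilibrium probability of $n$, summed over spins. The numbers $n_i$ are independent. Denote by $\zeta_i$ the ratio of the probabilities of $n_i=1$ and $n_i=0$. For a site $y$ with $n_y=0$, consider the uninterrupted runs of sites with $n_x=1$ adjacent to $y$ on the left and on the right. Let $m_y^-$ and $m_y^+$ be the sums of $1/\zeta_x$ over these runs, which may be empty. Assign to the hop $n\to n^i$ the current
\begin{equation}\label{J}
J_i(n)=\Pi(n)\,j_i(n),\qquad j_i=m^-_{i+1}\,(1+\zeta_{i+1}m^+_{i+1}).
\end{equation}
This is the stationary flow of the inhomogeneous PushTASEP \cite{AM}, divided into single hops. Set $J_i=0$ if $n$ has fewer than two zeros. Hops conserve this condition.

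A zero at $y$ gives an outflow $\Pi(n)\,m_y^-(1+\zeta_ym_y^+)$ from $n$. It also gives an inflow $\Pi(n)\,m_y^+(1+\zeta_ym_y^-)$ from the state with this zero at $y+1$. The difference is $\Pi(n)(m_y^--m_y^+)$, and its sum over all zeros on the ring vanishes. So $J$ has no divergence.

Since $j_i\ge n_i(1-n_{i+1})/\zeta_i$, the mean current through a bond is at least $c$ for large $N$. Under $\mathbb E$ the lengths of runs have exponential tails. H\"older's inequality then shows that all moments of $j_i$ are bounded.

On each bond between different types, choose a two-spin vector $|v\rangle$ with $\langle S|v\rangle=1$ and a weight $\chi\ge0$ with $\langle\chi\rangle_{\rm hf}=1$. Both may depend on $\mathbf h_i$ and $\mathbf h_{i+1}$. Define the hopping components
\begin{equation}\label{Y}
Y_i(n)=\frac{j_i(n)}{W_{i+1,i}}\times\begin{cases}
K_i, & AA,\ BB,\\
2\sqrt2\,\chi\,\langle v|, & AB,\\
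\chi\,|v\rangle/\sqrt2, & BA.
\end{cases}
\end{equation}
Then $(\mathcal K,Y)=\sum_{i,n}J_i(n)$. Let a bar denote the normalized trace over spins, and put
\[
\Lambda=\tfrac12\big(|v\rangle\langle S|+|S\rangle\langle v|\big)-\tfrac14 .
\]
Direct substitution gives
\begin{equation}\label{div}
(Y,\nabla O)=\Big\langle\sum_{i,n}J_i(n)\,\chi\,\Big[\overline{O}(n^i)-\overline O(n)\mp4\,\overline{O\Lambda}(n^*)\Big]\Big\rangle_{\rm hf}.
\end{equation}
The upper sign refers to $AB$ bonds and the lower one to $BA$ bonds. The state $n^*$ is whichever of $n$ and $n^i$ has two spins on the bond. On bonds between equal types, $\chi=1$ and $\Lambda=0$. For $\chi=1$ the first two terms cancel in the sum, because $J$ has no divergence. The last term can be removed in two ways.

\emph{Intrinsic relaxation.} Take $v=S$. Then $\Lambda=-\mathbf s_i\cdot\mathbf s_{i+1}/4$ and $\mathcal P_i^s\Lambda=0$. This term is cancelled by adding to $Y$ a spin-relaxation component on site $i$. Its mean squared norm is at most $C\tau_s$.

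\emph{Precession.} Label the four states of the local basis by $\alpha$, and take $v_\alpha=1/(4S_\alpha^*)$. Two of the numbers $|S_\alpha|^2$ equal $\frac12\cos^2(\theta/2)$ and the other two equal $\frac12\sin^2(\theta/2)$. It follows that $\langle S|v\rangle=1$, $\langle v|v\rangle=1/\sin^2\theta$ and $\Lambda_{\alpha\alpha}=0$.

An element of $\Lambda$ that reverses one spin has modulus at most $1/(4\sin\theta)$. Its precession frequency is $\Omega_i$ or $\Omega_{i+1}$. An element that reverses both spins has modulus at most $1/4$ and frequency at least $|\Omega_i-\Omega_{i+1}|$. Dividing each element by its eigenvalue under $\mathcal A$ gives a Hermitian two-spin operator $Z$ with $\mathcal AZ=\Lambda$ and
\begin{equation}\label{calR}
\langle v|v\rangle+W^2\,{\rm tr}\,Z^2\le C\mathcal R,\qquad
\mathcal R=\frac1{\sin^2\theta}\left(1+\frac{W^2}{\Omega_i^2}+\frac{W^2}{\Omega_{i+1}^2}\right)+\frac{W^2}{(\Omega_i-\Omega_{i+1})^2}.
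\end{equation}
The last term of Eq.~(\ref{div}) for this bond is then $(\mathcal AG_i,O)$, where $G_i(n^*)=\mp4\chi Z\,J_i(n)/\Pi(n^*)$. Let $G$ be the sum of $G_i$ over the bonds treated in this way.

A hop on a distant bond $k$ changes $G_i$ only if a run of occupied sites connects the two bonds. Equation~(\ref{marg}) and H\"older's inequality therefore bound the disorder average of $\|\nabla_kG_i\|^2$ by
\[
CWe^{-c|k-i|}\langle\chi^2\,{\rm tr}\,Z^2\rangle_{\rm hf}.
\]
The slow components of $\nabla G_i$ involve only sites $i$ and $i+1$, and they obey the same bound because $\nu,1/\tau_s\le W$. By the triangle inequality, the bonds treated by precession contribute at most $C\langle\chi^2\mathcal R\rangle_{\rm hf}/W$ per site to the mean of $\|Y-\nabla G\|^2$. Bonds between equal types contribute at most $C/W$.

Set $\chi=1$ and choose the cheaper of the two ways for each value of the hyperfine fields. Averaging Eq.~(\ref{Tho}) over disorder with the Cauchy inequality gives
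\begin{equation}\label{minR}
\rho\le C\,\langle\min(\mathcal R,W\tau_s)\rangle_{\rm hf}.
\end{equation}
This average is estimated in Appendix~\ref{B}. For every $\nu$, including $\nu=0$, the result is
\begin{equation}\label{R3}
\rho(H)\le C\left[\Big(1+\frac{H^2+W^2}{h^2}\Big)\ln(2+W\tau_s)+\frac Wh\sqrt{W\tau_s}\,\right].
\end{equation}
The dependence on $\tau_s$ comes from rare bonds with nearly collinear or nearly equal local fields.

For $\nu>0$ the flow can avoid such fields. Appendix~\ref{B} gives a bounded weight $\chi=\chi_1(\mathbf h_i)\chi_2(\mathbf h_{i+1})$, with $\langle\chi_1\rangle_{\rm hf}=\langle\chi_2\rangle_{\rm hf}=1$, on whose support $\mathcal R\le C[1+(H^2+W^2)/h^2]$. Use this weight and the precession method on all mixed bonds. The first two terms of Eq.~(\ref{div}) now leave, on each bond, a remainder proportional to
\[
\chi-1=(\chi_1-1)+\chi_1(\chi_2-1).
\]
The first part is annihilated by $\mathcal P_i^h$ and the second by $\mathcal P^h_{i+1}$. They are therefore cancelled by nuclear components of $Y$ with mean squared norm at most $C/\nu$ per site. Combining this with Eq.~(\ref{minR}) yields
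\begin{equation}\label{R2}
\boxed{\ \rho(H)\le C\min\left\{W\tau_s,\ 1+\frac{H^2+W^2}{h^2}+\frac W\nu\right\}.\ }
\end{equation}

\subsection{Lineshape}

Let $\nu>0$ and $H_*=W+h\sqrt{W/\nu}$. For $|H|\ge H_*$ the bounds (\ref{R1}) and (\ref{R2}) agree up to a constant factor. Without intrinsic spin relaxation they give
\begin{equation}\label{main}
c\,\frac{H^2}{h^2}\le\rho(H)\le C\,\frac{H^2}{h^2},\qquad|H|\ge H_* ,
\end{equation}
while $\rho(0)$ is finite. The magnetoresistance is therefore unbounded and quadratic. The nuclear rate $\nu$ enters $H_*$ but not the constants.

For finite $\tau_s$ and $|H|\ge H_*$, the resistivity lies between two constant multiples of
\begin{equation}\label{shape}
W\tau_s\,\frac{H^2}{H^2+H_0^2},\qquad H_0=h\sqrt{W\tau_s}.
\end{equation}
Both the height and the width of the line are set by intrinsic spin relaxation, and both diverge with $\tau_s$.

For static hyperfine fields, $\nu=0$, the bound (\ref{R1}) is unchanged. In particular, at $\tau_s=\infty$ the conductivity tends to zero at least as fast as $H^{-2}$. At finite $\tau_s$, Eqs.~(\ref{R1}) and (\ref{R3}) give the quadratic law up to the factor $\ln(2+W\tau_s)$ in the range $\sqrt{WH_0}\le|H|\le H_0$. They also give, for $|H|\ge H_0$,
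\begin{equation}\label{ratio}
\frac{\rho(H)}{\rho(0)}\ge\frac{c\,W\tau_s}{(1+W^2/h^2)\ln(2+W\tau_s)+(W/h)\sqrt{W\tau_s}} .
\end{equation}
The right-hand side diverges as $\tau_s\to\infty$. So the magnetoresistance can be arbitrarily large in the model of Ref.~\cite{Sh} itself.

\section{Discussion}
\label{s:dis}

The result can be compared with the modified resistor model of Ref.~\cite{Sh}. There a spin correlation is discarded once it leaves its bond, which happens at a rate $\gamma_{ij}$ independent of $H$. The symmetric part of the relaxation matrix is at least $\gamma_{ij}$. The spin contribution to each resistor is therefore bounded uniformly in $H$, even at $\tau_s=\infty$. By Eq.~(\ref{R1}), that approximation underestimates the strong-field resistivity of a chain by an unbounded factor. In the complete equations a hop moves the correlation but does not erase it from the string.

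The lineshape was related in Ref.~\cite{Sh} to short-range transport. In a disordered chain the strong-field exponent is instead universal. It is the same for fast and slow hopping, for any filling and for any strength of energy disorder. It is also the same for any nonzero concentration of each type of site, although the constants depend on these concentrations.

The bounds indicate what can stop the growth in a real sample. Equation~(\ref{finite}) with $L$ close to $N/2$ shows that the finite size of a ring adds a conductivity that decreases faster than any power of $N$. Processes that do not conserve the string matter more. For example, hops between second neighbors with rates at most $W'$ can be treated in Sec.~\ref{s:low} as transitions of the second kind. They add at most $CW'$ to the bound on $\sigma$.

Some questions remain open. The constants have not been evaluated, so Eq.~(\ref{shape}) does not distinguish between the two empirical laws near $H_0$. When $\nu=0$ and $\tau_s=\infty$ simultaneously, only the lower bound on resistivity is proved. The reason is that $\langle\mathcal R\rangle_{\rm hf}$ diverges on the trapping configurations of a single bond, which are familiar from the theory of spin pairs \cite{RR}. Finally, the proof uses the random order of the two types of sites and does not cover periodic chains.

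\section{Conclusions}
\label{s:conc}

Bounds on the linear conductivity have been derived from the complete system of kinetic equations for quantum spin correlations. In a disordered chain the spins form a string that is conserved in a strong magnetic field and is pinned to the sites. As a result, OMAR due to the hyperfine interaction does not saturate. The resistivity grows at least as $H^2$, and it has exactly this order when the hyperfine fields change at any nonzero rate. Intrinsic spin relaxation limits the growth at a field of order $h\sqrt{W\tau_s}$.

\appendix

\section{Pinning of the string}
\label{A}

This appendix proves Eq.~(\ref{pin}). An event is said to hold with overwhelming probability (w.o.p.) in $k$ if it fails with probability $O(k^{-p})$ for every $p$. Let $p_+>0$ and $p_->0$ be the probabilities that a site carries a positive and a negative letter. The two letters of each sign are equally likely. Put $\bar q=p_+-p_-$.

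\subsection{The string as a random walk}

Set $X_0=1$ and $X_x=X_{x-1}g_x$ for all integers $x$. This is a walk on the tree of reduced words. Write $|w|$ for the reduced length of $w$.

Appending a random letter to a word increases its length on average by $p_+$, $p_-$ or $p_++p_-$, according as its last letter is positive, negative or absent. The analogous statement holds for prepending. By Azuma's inequality, a product of $n$ letters has length at least $cn$ except with probability $e^{-cn}$.

When letters are prepended, the last letter of a word can change only if the word becomes empty. Hence
\[
\ell_x^{(R)}=|g_{x-R}\cdots g_x|-|g_{x-R}\cdots g_{x-1}|
\]
has a limit $\ell_x$ as $R\to\infty$, and
\begin{equation}\label{loc}
{\rm Prob}\big(\ell_x\ne\ell_x^{(R)}\big)\le Ce^{-cR}.
\end{equation}
Regard the limit of $X_{-R}$ as a root of the tree at infinity. Each vertex then has one parent and three children. The generation $\beta_x$ of $X_x$ satisfies $\beta_0=0$ and $\beta_x-\beta_{x-1}=\ell_x$.

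The speed $r=\mathbb E\ell_0$ is found by a standard argument for walks on free groups \cite{Woess}. Let $u$ be the probability that the last letter of $\cdots g_{-2}g_{-1}$ is positive, so that $r=up_++(1-u)p_-$. By reflection, $u$ is also the probability that $g_1g_2\cdots$ begins with a positive letter.

Let $P_\pm$ be the probability that the forward walk ever visits $a^{\pm1}$. The limiting word begins with $a$ exactly when the walk visits $a$ and the product of the subsequent letters does not begin with $a^{-1}$. The same holds with $a$ and $a^{-1}$ exchanged. Therefore
\[
\frac u2=P_+\Big(1-\frac{1-u}2\Big),\qquad\frac{1-u}2=P_-\Big(1-\frac u2\Big).
\]
Inverting a product equal to $a$ gives a product equal to $a^{-1}$ and multiplies its probability by $p_-/p_+$. The mean numbers of visits to $a$ and $a^{-1}$ thus have the ratio $p_+/p_-$, and so do $P_+$ and $P_-$. It follows that $p_+(1-u^2)=p_-u(2-u)$. Using this relation in the square of $up_++(1-u)p_-$ gives
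\begin{equation}\label{speed}
r=\sqrt{p_+^2-p_+p_-+p_-^2}.
\end{equation}

In particular, $\beta_x\to\pm\infty$ as $x\to\pm\infty$. For each integer $t$, let $y(t)$ be the last $x$ with $\beta_x=t$, and put $\gamma(t)=X_{y(t)}$. After step $y(t)$ the walk stays among the descendants of $\gamma(t)$. Hence $\gamma(t+1)$ is a child of $\gamma(t)$. The letters along the line $\gamma$ form the infinite irreducible string.

\subsection{Correlation between the string and the sites}

Let $\alpha_x=1-p_A$ on $A$-type sites and $\alpha_x=-p_A$ on $B$-type sites. Define
\[
\tilde q_x=q_x-\frac{\bar q}{r}\,\ell_x,\qquad U_x=Q(X_x)-\frac{\bar q}{r}\,\beta_x .
\]
Both $\alpha_x$ and $\tilde q_x=U_x-U_{x-1}$ have zero mean. The correlation $\mathbb E\,\alpha_0\tilde q_x$ vanishes for $x<0$. By Eq.~(\ref{loc}) it decays exponentially for $x>0$. Denote its sum over $x$ by $c_*$.

To calculate $c_*$, multiply the probability distribution of each site by $1+s\alpha_x$. Keeping the coefficient $\bar q/r$ in $\tilde q_0$ fixed, the derivative of the mean of $\tilde q_0$ at $s=0$ is $c_*$. The differentiation is legitimate because Eq.~(\ref{loc}) is uniform in small $s$, so the derivatives of the finite-range approximations converge uniformly. Under this change $p_+$ is multiplied by $1+s(1-p_A)$ and $p_-$ by $1-sp_A$. Equation~(\ref{speed}) gives
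\begin{equation}\label{cstar}
c_*=r\,\frac{d}{ds}\frac{\bar q(s)}{r(s)}\bigg|_{s=0}=\frac{p_+p_-(p_++p_-)}{2r^2}>0 .
\end{equation}

Fluctuations are controlled by Burkholder's inequality. For martingale differences $D_x$ and $p\ge2$ it states that $\|\sum D_x\|_p\le C_p(\sum\|D_x\|_p^2)^{1/2}$. Let $\xi_x$ be any of $\alpha_x$, $\tilde q_x$ or $\ell_x-r$. Following Ref.~\cite{Wu}, write $\xi_x=\sum_{R\ge0}D_{x,R}$. Here $D_{x,R}$ is the conditional mean of $\xi_x$ given sites $x-R,\dots,x$ minus its conditional mean given sites $x-R+1,\dots,x$.

By Eq.~(\ref{loc}), $\|D_{x,R}\|_p\le Ce^{-cR/p}$. At fixed $R$ these variables are martingale differences in the order of decreasing $x$. Summing over $R$ gives
\begin{equation}\label{mom}
\Big\|\sum_{x=1}^n\xi_x\Big\|_p\le C_p\sqrt n .
\end{equation}

\subsection{Recognition of the position}

For an integer $k$, divide the sites $1,\dots,k^3$ into $k$ consecutive blocks of length $k^2$. Let $\Phi_j$ be the sum of $\alpha_x$ over block $j$, and put $t_j=\lfloor rjk^2\rfloor$. At a given position in a reduced word, let $Q_j$ be the charge of the subsequent letters numbered $t_{j-1}+1,\dots,t_j$. Define
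\begin{equation}
\Theta_k=\sum_{j=1}^k\Phi_j\Big[Q_j-\frac{\bar q}{r}(t_j-t_{j-1})\Big].
\end{equation}
The position passes test $k$ if at least $t_k$ letters follow it and $\Theta_k>c_*k^3/2$. I show that the following event $E_k$ holds w.o.p.\ in $k$:
\begin{equation}\label{Ek}
\gamma(t)\text{ passes test }k\text{ for all }|t|\le k,\text{ and fails it for all }k^4\le|t|<(k+1)^4 .
\end{equation}

Put $\delta=1/100$. Equation~(\ref{mom}), Markov's inequality and a union bound show that w.o.p.\ $|\Phi_j|\le k^{1+\delta}$ for all $j$, and that
\begin{equation}\label{conc}
|\beta_{x+n}-\beta_x-rn|+|U_{x+n}-U_x|\le(k+|n|)^\delta|n|^{1/2}
\end{equation}
for all $|x|\le k^5$ and all integers $n$. Assume that these estimates hold, that $k$ is large, and that $|t|<(k+1)^4$. Then
\[
|t|\le|y(t)|\le C(k+|t|),\qquad|y(t+t_j)-y(t)-jk^2|\le Ck^{3/2+3\delta}.
\]
At the position $\gamma(t)$, the bracket in $\Theta_k$ equals $U_{y(t+t_j)}-U_{y(t+t_{j-1})}$. By Eq.~(\ref{conc}), replacing $y(t+t_j)$ with $y(t)+jk^2$ changes $U$ by at most $k^{4/5}$. Consequently
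\begin{equation}\label{repl}
\Theta_k=\tilde\Theta_k(y(t))+O(k^{2.9}),\qquad
\tilde\Theta_k(y)=\sum_{j=1}^k\Phi_j\big(U_{y+jk^2}-U_{y+(j-1)k^2}\big).
\end{equation}
For $|t|\le k$ one may also replace $y(t)$ with $0$, with the same accuracy.

Now replace $\ell_x$ with $\ell_x^{(k^2)}$ in the increments of $U$. By Eq.~(\ref{loc}), w.o.p.\ this changes none of the sums $\tilde\Theta_k(y)$ with $|y|\le k^5$. The $p$-norm of an increment over a block remains at most $C_pk$.

For $y=0$, term $j$ now depends only on blocks $j-1$ and $j$. The even terms are therefore mutually independent, and so are the odd terms. Each term has mean $c_*k^2+O(1)$ and $p$-norm at most $C_pk^2$. Hence $\|\tilde\Theta_k(0)-c_*k^3\|_p\le C_pk^{5/2}$.

For $|y|\ge k^4$, the modified increments do not depend on the sites $1,\dots,k^3$. Conditionally on these increments, $\tilde\Theta_k(y)$ is a sum of independent terms with zero mean. Hence $\|\tilde\Theta_k(y)\|_p\le C_pk^{5/2}$.

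Thus w.o.p.\ $\tilde\Theta_k(0)=c_*k^3+O(k^{2.6})$, and $\tilde\Theta_k(y)=O(k^{2.6})$ for all $k^4\le|y|\le k^5$. Together with Eqs.~(\ref{cstar}) and (\ref{repl}), this proves that $E_k$ holds w.o.p.

\subsection{The marker}

The candidates for $M_L$ are the initial segments of $w_L$ whose lengths lie between $|w_L|/3$ and $2|w_L|/3$. The score of a candidate is the largest $k\le L^{1/4}$ for which its endpoint fails test $k$, or zero if it fails none. Let $M_L$ be the shortest candidate with the smallest score. If there are no candidates, let $M_L$ be empty. This rule uses only $w_L$ and the types of sites in the window, as required.

The word $w_L$ describes the path in the tree from $X_{-L}$ to $X_L$. By Eq.~(\ref{mom}), w.o.p.\ in $L$ one has $|\beta_x-rx|\le\max(L,|x|)^{2/3}$ for all $x$. Assume this holds.

The path first climbs to the nearest common ancestor of $X_{-L}$ and $X_L$, and then descends. The walk must visit this ancestor between steps $-L$ and $L$, so its generation is $-rL+O(L^{2/3})$. The ancestor of $X_L$ in generation $t$ is $\gamma(t)$ for every $t<\min_{x\ge L}\beta_x=rL+O(L^{2/3})$. Thus $|w_L|=2rL+O(L^{2/3})$, and the path coincides with $\gamma$ except for $O(L^{2/3})$ steps at each end.

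For large $L$, therefore, all candidates end at vertices $\gamma(t)$ with $|t|\le L$. They include all vertices with $|t|\le rL/4$. All letters used in their tests lie on $\gamma$.

Let $k_0$ be the largest $k$ for which $E_k$ fails, or $1$ if there is none. Put $k_1=(k_0+1)^4$. Since $E_k$ holds w.o.p.\ in $k$, one has $k_1\le L^{1/4}$ w.o.p.\ in $L$. On this event, Eq.~(\ref{Ek}) has three consequences.
\begin{enumerate}
\item The score of $\gamma(0)$ is at most $k_0$.
\item A candidate with $|t|\ge k_1$ fails the test $k=\lfloor|t|^{1/4}\rfloor$, and $k_0<k\le L^{1/4}$. It cannot be the marker.
\item Every vertex with $|t|<k_1$ is a candidate and passes all tests with $k\ge k_1$. Its score does not depend on $L$.
\end{enumerate}
Hence w.o.p.\ the marker ends at a vertex $\gamma(t_*)$ that does not depend on $L$, and $f^{(L)}=Q(\gamma(t_*))$.

It follows that $f^{(L+1)}=f^{(L)}$ w.o.p. Since $|f^{(L)}|\le3L$ always, $\|f^{(L+1)}-f^{(L)}\|_2$ decreases faster than any power of $L$. Summing over $L$ proves Eq.~(\ref{pin}).

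\section{Averages over hyperfine fields}
\label{B}

Fix $\mathbf\Omega_{i+1}$, and decompose $\mathbf\Omega_i$ into parts parallel and perpendicular to it. These parts are independent normal variables, and
\[
\frac1{\sin^2\theta}=1+\frac{\Omega_\parallel^2}{\Omega_\perp^2},\qquad
\Omega_i^2\sin^2\theta=\Omega_\perp^2,\qquad
\langle\Omega_\parallel^2\rangle\le H^2+h^2 .
\]
The density of the planar vector $\mathbf\Omega_\perp$ is at most $1/(2\pi h^2)$, so ${\rm Prob}(\Omega_\perp^2<t)\le t/(2h^2)$. Integrating this tail gives, for any $z\ge0$,
\[
\big\langle\min(z/\Omega_\perp^2,W\tau_s)\big\rangle\le1+\frac{z}{2h^2}\ln(W\tau_s).
\]
Apply this with $z=\Omega_\parallel^2$ and with $z=W^2$, and then with the two sites exchanged. This bounds all terms of $\mathcal R$ except the last.

The probability density of the modulus $\Omega_i$ is
\[
\frac{\Omega}{\sqrt{2\pi}\,hH}\Big[e^{-(\Omega-H)^2/2h^2}-e^{-(\Omega+H)^2/2h^2}\Big]\le\frac Ch .
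\]
Hence ${\rm Prob}(|\Omega_i-\Omega_{i+1}|<t)\le Ct/h$. The last term of $\mathcal R$ thus contributes at most $C(W/h)\sqrt{W\tau_s}$ to the average in Eq.~(\ref{minR}). This proves Eq.~(\ref{R3}).

To construct the weight $\chi$, take $H\ge0$ without loss of generality, and let $\mathbf x$ be a unit vector perpendicular to $\mathbf z$. Let $\chi_1$ and $\chi_2$ be the normalized indicators of the balls of radius $h/10$ centered at $h\mathbf z$ and at $h(2\mathbf z+\mathbf x)$. The probabilities of these balls are absolute constants, so $\chi$ is bounded.

On the support of $\chi$ one has $\Omega_i\ge H+0.9h$ and $\Omega_{i+1}-\Omega_i\ge0.8h$. The polar angles of the two local fields satisfy
\[
\tan\vartheta_i\le\frac{0.1h}{H+0.9h},\qquad
\frac{0.9h}{H+2.1h}\le\tan\vartheta_{i+1}\le\frac{1.1}{1.9}.
\]
Since $\vartheta_{i+1}-\vartheta_i\le\theta\le\vartheta_{i+1}+\vartheta_i$, it follows that $ch/(H+h)\le\theta\le\pi/4$. Substitution into Eq.~(\ref{calR}) gives $\mathcal R\le C[1+(H^2+W^2)/h^2]$, as used in Sec.~\ref{s:up}.

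\begin{thebibliography}{99}
\bibitem{MA} A. Miller and E. Abrahams, Phys. Rev. {\bf 120}, 745 (1960).
\bibitem{Mermer} \"O. Mermer {\it et al.}, Phys. Rev. B {\bf 72}, 205202 (2005).
\bibitem{Bobbert} P. A. Bobbert, T. D. Nguyen, F. W. A. van Oost, B. Koopmans, and M. Wohlgenannt, Phys. Rev. Lett. {\bf 99}, 216801 (2007).
\bibitem{SKD} A. V. Shumilin, V. V. Kabanov, and V. I. Dediu, arXiv:1802.07921.
\bibitem{SB} A. V. Shumilin and Y. M. Beltukov, arXiv:1904.03103.
\bibitem{Sh} A. V. Shumilin, {\it Microscopic theory of OMAR based on kinetic equations for quantum spin correlations}, arXiv:2001.03404.
\bibitem{Kersten} S. P. Kersten, S. C. J. Meskers, and P. A. Bobbert, Phys. Rev. B {\bf 86}, 045210 (2012).
\bibitem{Mahato} R. N. Mahato {\it et al.}, Science {\bf 341}, 257 (2013).
\bibitem{BD} M. Barma and D. Dhar, Phys. Rev. Lett. {\bf 73}, 2135 (1994).
\bibitem{CN} L. Caha and D. Nagaj, arXiv:1805.07168.
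\bibitem{Bala} S. Balasubramanian, S. Gopalakrishnan, A. Khudorozhkov, and E. Lake, arXiv:2312.04562.
\bibitem{FWK} J. Feldmeier, W. Witczak-Krempa, and M. Knap, arXiv:2205.07901.
\bibitem{GL} A. Gaudilli\`ere and C. Landim, Probab. Theory Relat. Fields {\bf 158}, 55 (2014).
\bibitem{PZ} Y. Peres and A. Zhai, arXiv:1708.00854.
\bibitem{HPPZ} N. Holden, R. Pemantle, Y. Peres, and A. Zhai, arXiv:1801.04783.
\bibitem{HF} N. J. Harmon and M. E. Flatt\'e, arXiv:1106.3040.
\bibitem{AM} A. Ayyer and J. B. Martin, arXiv:2310.09740.
\bibitem{RR} R. C. Roundy and M. E. Raikh, arXiv:1301.5049.
\bibitem{Woess} W. Woess, {\it Random Walks on Infinite Graphs and Groups} (Cambridge University Press, 2000).
\bibitem{Wu} W. B. Wu, Proc. Natl. Acad. Sci. USA {\bf 102}, 14150 (2005).
\end{thebibliography}

\end{document}
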